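\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\itparagraph}[1]{\smallskip\noindent\textit{#1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\One}[1]{\mathbf{1}_{#1}}
\newcommand{\Rz}{\mathbb{R}_{\ge 0}}
\newcommand{\opt}{\mathtt{OPT}}
\newcommand{\vO}{v_{\mathtt{O}}}
\newcommand{\vL}{v_{\mathtt{L}}}
\newcommand{\UO}{U_{\mathtt{O}}}
\newcommand{\PO}{P_{\mathtt{O}}}
\newcommand{\PL}{P_{\mathtt{L}}}
\newcommand{\rO}{\rho_{\mathtt{O}}}
\newcommand{\rL}{\rho_{\mathtt{L}}}
\newcommand{\hv}{\hat v}
\newcommand{\e}{\varepsilon}
\newcommand{\lam}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of Non-manipulability in Budgeted Auctions}
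\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Budget-constrained bidders often pace their bids with a proportional controller. Fikioris, Sivan, and Tardos proved that this rule cannot be manipulated: under a mild assumption on the values, a budgeted opponent in $T$ first- or second-price auctions earns at most $T$ times her Budgeted Stackelberg Equilibrium value, plus $O(T^{2/3})$. Their proof bounds a dynamic program by constructing and then smoothing a dual variable for every state of the controller.

We give a short, elementary proof of the same theorem that needs neither the dynamic program nor these dual variables. It rests on two facts. First, the opponent can beat her benchmark at a given multiplier only to the extent that the learner underspends there. Second, the controller cannot persistently underspend at any bounded set of multipliers, once these are randomly rounded to a grid. The argument gives explicit constants, and it also shows that the opponent's gain is $o(T)$ without the assumption on the values.
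\end{abstract}

\section{Introduction}\label{sec:intro}

An optimizer who knows her opponent's learning algorithm can plan against it. In repeated games without budgets, the benefit of doing so is well understood. Common no-regret algorithms can be exploited for more than the Stackelberg value, while algorithms with low swap regret cannot \cite{BMSW18,DSS19,MMSS22}. The proof of the positive result is short: group the rounds by the learner's action, and observe that this action is nearly a best response to the optimizer's average play in its group.

Budgets link the rounds together and put such regret guarantees out of reach. For repeated auctions between two budgeted bidders, Fikioris, Sivan, and Tardos \cite{FST26a} identified the right benchmark, the \emph{Budgeted Stackelberg Equilibrium} (BSE). They proved that a learner who adjusts her pacing multiplier by a proportional controller holds every optimizer to this benchmark, up to a sublinear error. The algorithm takes one line, but its analysis is long. Can the argument of grouping the rounds be made to work here as well?

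\paragraph{Our Contributions}
We show that it can, and obtain a self-contained proof of the main theorem of \cite{FST26a} from three short lemmas.

\itparagraph{The Same Guarantee with a Simpler Proof}
Theorem~\ref{thm:main} is \cite[Theorem 3.4]{FST26a} at full strength. It covers both auction formats, correlated values, adaptive optimizers, and every step size $\eta\in(0,1)$, with the same error $O(T\sqrt\eta+1/\eta)$. The original proof bounds the optimizer's dynamic program using a dual variable $g^\star(\lam)$ for the learner's constraint at each multiplier $\lam$. It shows that $g^\star$ is monotone, bounded, eventually zero, and stable under perturbations of $\lam$, and then smooths it and integrates it into a potential. This takes seven lemmas and two applications of strong duality. We never construct $g^\star$. Our only dual variable is a single price for the optimizer's budget, which we write down directly.

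\itparagraph{Arbitrary Value Distributions}
The distributional assumption enters our proof in one line. Keeping track of the error in that line shows that the controller is non-manipulable without the assumption, although at a slower rate (Corollary~\ref{cor:general}).

\paragraph{Technical Overview}
The proof has a static part and a dynamic part.

\itparagraph{Gains Require Underspending}
Fix a mixed strategy of the optimizer and a multiplier at which the learner spends a fraction $\theta<1$ of her per-round budget. Dividing the multiplier by $\theta$ gives a pair that the BSE allows. Hence the optimizer's Lagrangian reward exceeds the benchmark by at most $1-\theta$ (Lemma~\ref{lem:static}).

\itparagraph{Underspending Cannot Persist}
We round the multipliers at random to a grid, group the rounds by the rounded multiplier, and apply the static bound to the optimizer's average strategy in each group. It remains to bound the learner's net underspending over a set $S$ of grid points. Underspending is exactly what moves the multiplier up, and a point on a line cannot travel up through $S$ again without first traveling down through it. The sum therefore telescopes (Lemma~\ref{lem:calibration}). The rounding is used only in the analysis.

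\subsection*{Related Work}

\itparagraph{Learner vs Optimizer with Budgets}
The controller was analyzed in \cite{FKKMT26} when all values equal $1$, and in \cite{FST26a} for general values. The latter contains the only earlier proof of Theorem~\ref{thm:main} that we know. From it we take the model, the Lagrangian relaxation of the optimizer's budget, and the use of small constant bids to handle large multipliers. Our rescaling of the multiplier also appears there, as a step in the proof that $g^\star$ is monotone. For general budgeted games, \cite{FST26b} design a different, randomized learner from calibrated forecasts, and note that neither of the two results implies the other. Our proof shows that calibration also explains the robustness of the deterministic controller.

\itparagraph{Calibration and Gradient Dynamics}
Conditioning on the learner's action is the standard way to prove Stackelberg upper bounds, both for swap regret \cite{DSS19} and for calibrated agents \cite{HPY23}. Calibration against Lipschitz test functions, and its conversion to ordinary calibration by random rounding, are due to Kakade and Foster \cite{KF08}; see also \cite{FH18}. The telescoping in Lemma~\ref{lem:calibration} is the one-dimensional case of a known argument for gradient dynamics \cite{Ahu24}, and it is also how the potentials of \cite{FKKMT26,FST26a} work. Our contribution is to combine these tools through Lemma~\ref{lem:static}, which makes it unnecessary to design a potential. We prove everything that we use.

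\section{Repeated Budgeted Auctions}\label{sec:auctions}

We use the model of \cite{FST26a}. A \emph{learner} and an \emph{optimizer}, with budgets $\rL T>0$ and $\rO T>0$, take part in $T$ auctions that are either all first-price or all second-price. Ties go to the learner. In each round, their private values $(\vL,\vO)\in[0,1]^2$ are drawn from a joint distribution $\mathcal D$, independently of the past. The optimizer wants to maximize the expected total value of the items she wins without exceeding her budget. We assume throughout that $\E[\vL]>0$, since otherwise the learner never pays and the program defining the BSE has no feasible solution.

\paragraph{The Learning Algorithm}
Fix $\eta\in(0,1)$ and $\lam^{(1)}\in[0,\rL]$. In round $t$ the learner bids $\lam^{(t)}$ times her value, pays some amount $p^{(t)}$, and sets
\begin{equation}\label{eq:update}
  \lam^{(t+1)}=\lam^{(t)}+\eta\big(\rL-p^{(t)}\big).
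\end{equation}
Her payment lies between $0$ and $\lam^{(t)}$, so
\begin{equation}\label{eq:step}
  \lam^{(t+1)}\ge(1-\eta)\lam^{(t)}+\eta\rL .
\end{equation}
By induction, $\lam^{(t)}\ge\lam^{(1)}\ge0$ for all $t$. Summing \eqref{eq:update} then shows that she pays at most $t\rL$ in the first $t$ rounds, so she never exceeds her budget.

\paragraph{Optimizer Strategies}
We measure the optimizer's bid in units of the learner's multiplier. In round $t$ she chooses a \emph{fake value} function $\hv^{(t)}$, based on the history and her own randomness, and bids $\lam^{(t)}\hv^{(t)}(\vO)$.\footnote{By \eqref{eq:step}, the multiplier can be $0$ only in round $1$. In that case we represent a positive bid by the fake value $2$ and a zero bid by $0$. This preserves the winner and the learner's payment, and does not raise the optimizer's payment.} Capping fake values at $2$ can only lower her payments and changes nothing else, so we take $\hv^{(t)}:[0,1]\to[0,2]$.

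Let $V$ be a \emph{mixed strategy}, that is, a distribution over such functions. Draw $\hv\sim V$ independently of the values, and let $w=\One{\hv(\vO)>\vL}$ indicate that the optimizer wins. Her expected value is $\UO(V)=\E[\vO w]$. At multiplier $\lam$, the expected payments of the optimizer and the learner are $\lam\PO(V)$ and $\lam\PL(V)$, where
\begin{align*}
  \text{in second-price auctions,}&& \PO(V)&=\E[\vL\,w], & \PL(V)&=\E[\hv(\vO)(1-w)],\\
  \text{in first-price auctions,}&& \PO(V)&=\E[\hv(\vO)\,w], & \PL(V)&=\E[\vL(1-w)].
\end{align*}
All three quantities are linear in $V$, and we also apply them to single functions $\hv$. In both formats $\UO(V),\PL(V)\in[0,1]$ and $\PO(V)\ge\E[\vL w]$.

\paragraph{Budgeted Stackelberg Equilibrium}
Call a pair $(V,\lam)$ a \emph{phase} if the learner spends at least her per-round budget: $\lam\PL(V)\ge\rL$. Its \emph{value} is $u=\UO(V)$ and its \emph{cost} is $c=\lam\PO(V)$. The BSE value is
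\begin{equation}\label{eq:bse}
  \opt=\sup\big\{\,qu+(1-q)u' \;:\; qc+(1-q)c'\le\rO\,\big\},
\end{equation}
where $q\in[0,1]$, and $(u,c)$ and $(u',c')$ range over the value--cost pairs of phases.

Let $U_0=\E[\vO\One{\vL=0}]$. There are \emph{cheap phases}, with value at least $U_0$ and arbitrarily small cost. To see this, take a small constant fake value $\delta>0$ and $\lam=\rL/\PL(\delta)$. The optimizer wins whenever $\vL=0$, and the cost is $\rL\PO(\delta)/\PL(\delta)$. The ratio $\PO(\delta)/\PL(\delta)$ is at most
\[
  \frac{\PR[0<\vL<\delta]}{\PR[\vL\ge\delta]}\quad\text{(second-price)}
  \qquad\text{or}\qquad
  \frac{\delta}{\E[\vL\One{\vL\ge\delta}]}\quad\text{(first-price)},
\]
and both bounds tend to $0$ with $\delta$. In particular, \eqref{eq:bse} is feasible and $\opt\ge0$.

\paragraph{Lagrangian Relaxation}
If $\opt\ge\E[\vO]$, even winning every item does not beat the benchmark. In the remaining case we replace the optimizer's budget by a price $\mu$.

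\begin{lemma}[Price]\label{lem:price}
Suppose that $\opt<\E[\vO]$. There is a $\mu\in(0,\infty)$ such that $R=\opt-\mu\rO$ satisfies $R\ge U_0$ and
\begin{equation}\label{eq:price}
  \UO(V)-\mu\lam\PO(V)\le R\qquad\text{for every phase }(V,\lam).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be the supremum of $(u'-\opt)/(c'-\rO)$ over phases of cost $c'>\rO$. Playing the fake value $2$ with probability close to $1$, and a small $\delta$ otherwise, gives $\UO>\opt$ and $\PL>0$. So some phase has value above $\opt$. By \eqref{eq:bse} its cost exceeds $\rO$, and therefore $\mu>0$.

Two phases with $c<\rO<c'$ can be mixed to cost exactly $\rO$. The mixture has value at most $\opt$, which rearranges to
\[
  \frac{u'-\opt}{c'-\rO}\le\frac{\opt-u}{\rO-c}.
\]
Hence $\mu\le(\opt-u)/(\rO-c)$ for every phase with $c<\rO$, and $\mu$ is finite because such phases exist. We now have $u-\opt\le\mu(c-\rO)$ for every phase: for $c<\rO$ by the last bound, for $c>\rO$ by the definition of $\mu$, and for $c=\rO$ by \eqref{eq:bse}. This is \eqref{eq:price}. Applying it to cheap phases gives $R\ge U_0$.
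\end{proof}

We can now state the theorem. The $O(\cdot)$ notation hides constants that do not depend on $T$, $\eta$, $\lam^{(1)}$, or the optimizer's strategy.

\begin{theorem}[{\cite[Theorem 3.4]{FST26a}}]\label{thm:main}
Suppose that $\PR[0<\vL<\e\vO]=0$ for some $\e>0$, and that the learner follows \eqref{eq:update} with $\eta\in(0,1)$ and $\lam^{(1)}\in[0,\rL]$. In either auction format, the expected total value $W$ of any optimizer strategy that respects her budget satisfies
\[
  W\le\opt\cdot T+O\big(T\sqrt\eta+1/\eta\big).
\]
For $\eta=\Theta(T^{-2/3})$, the error is $O(T^{2/3})$.
\end{theorem}

\section{Non-manipulability of the Controller}\label{sec:dynamic}

In this section we prove Theorem~\ref{thm:main}. We may assume that $\opt<\E[\vO]$, and we fix $\mu$ and $R$ from Lemma~\ref{lem:price}. We will show that
\begin{equation}\label{eq:explicit}
  W\le\opt\cdot T+\frac{M}{\rL}\Big(3T\sqrt\eta+\frac1\eta\Big),
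  \qquad\text{where } M=\max\Big\{\rL,\frac{2}{\mu\e}\Big\}.
\end{equation}

\subsection{Bounding the Optimizer's Gain by the Learner's Underspending}

We first extend \eqref{eq:price} to pairs $(V,\lam)$ that are not phases. We write $x^+=\max\{x,0\}$.

\begin{lemma}[Gains require underspending]\label{lem:static}
For every mixed strategy $V$ and every $\lam\ge0$,
\[
  \UO(V)-\mu\lam\PO(V)\;\le\; R+\One{\lam<1/(\mu\e)}\cdot\frac{\big(\rL-\lam\PL(V)\big)^+}{\rL}.
\]
\end{lemma}

\begin{proof}
If $\lam\ge1/(\mu\e)$, then $\PO(V)\ge\E[\vL w]$ and the distributional assumption give
\begin{equation}\label{eq:large}
  \UO(V)-\mu\lam\PO(V)\le\E\big[(\vO-\vL/\e)^+\big]=U_0\le R.
\end{equation}
Otherwise, let $\theta=\lam\PL(V)/\rL$. If $\theta\ge1$, the claim is \eqref{eq:price}. If $\theta=0$, it follows from $\UO(V)\le1$ and $R\ge0$. If $0<\theta<1$, then $(V,\lam/\theta)$ is a phase, and multiplying \eqref{eq:price} for this phase by $\theta$ gives
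\[
  \theta\,\UO(V)-\mu\lam\PO(V)\le\theta R\le R .
\]
Adding $(1-\theta)\UO(V)\le1-\theta$ proves the claim.
\end{proof}

\subsection{Bounding the Learner's Underspending}

Applying Lemma~\ref{lem:static} to each round separately is too weak, because the positive part does not let overspending in one round cancel underspending in another. We apply it instead to groups of rounds with nearly the same multiplier. The next lemma provides the cancellation, and it holds for every realization of the play.

\begin{lemma}[Calibration]\label{lem:calibration}
Let $\eta\le1/2$ and $\sigma>0$. If $\varphi:\Rz\to[0,1]$ is $(1/\sigma)$-Lipschitz and vanishes on $[M,\infty)$, then
\[
  \sum_{t=1}^T\varphi\big(\lam^{(t)}\big)\big(\rL-p^{(t)}\big)\le\frac{M}{\eta}+\frac{2M^2\eta T}{\sigma}.
\]
\end{lemma}

We first derive the theorem from this lemma, and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
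If $\eta>1/4$, then \eqref{eq:explicit} follows from $W\le T$. So let $\eta\le1/4$, and set $\sigma=M\sqrt\eta\le M/2$.

\itparagraph{Rounding}
Pick a round $t$ uniformly at random, independently of the play, and write $\lam,\hv,p$ for $\lam^{(t)},\hv^{(t)},p^{(t)}$. The values in round $t$ are independent of $(\lam,\hv)$, so
\[
  W/T=\E[\UO(\hv)],\qquad \E[\lam\PO(\hv)]\le\rO,\qquad \E[p\mid\lam,\hv]=\lam\PL(\hv).
\]
Using fresh randomness, round $\lam$ up or down to an adjacent multiple $\ell$ of $\sigma$, in such a way that $\E[\ell\mid\lam,\hv]=\lam$. Then $\E[\ell\PO(\hv)]\le\rO$ as well.

\itparagraph{Grouping}
For each of the finitely many $x$ with $\PR[\ell=x]>0$, let the mixed strategy $V_x$ be the distribution of $\hv$ conditioned on $\ell=x$. Let $S$ be the set of those $x$ that satisfy $x<1/(\mu\e)$ and $x\PL(V_x)<\rL$. This set depends on the optimizer's strategy, but it is not random. By linearity and Lemma~\ref{lem:static},
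\begin{align}
  W/T&\le\mu\rO+\E\big[\UO(\hv)-\mu\ell\PO(\hv)\big]
      =\mu\rO+\E\big[\UO(V_\ell)-\mu\ell\PO(V_\ell)\big]\nonumber\\
     &\le\opt+\frac1{\rL}\,\E\big[\One{\ell\in S}\big(\rL-\ell\PL(V_\ell)\big)\big]
      =\opt+\frac1{\rL}\,\E\big[\One{\ell\in S}\big(\rL-\ell\PL(\hv)\big)\big].\label{eq:grouped}
\end{align}

\itparagraph{Undoing the Rounding}
Let $\varphi$ be the indicator of $S$ on the multiples of $\sigma$, interpolated linearly between them. Then $\PR[\ell\in S\mid\lam,\hv]=\varphi(\lam)$. This function is $(1/\sigma)$-Lipschitz, and it vanishes on $[M,\infty)$ because $S\subseteq[0,M/2)$ and $\sigma\le M/2$. Since $\ell\ge\lam-\sigma$ and $0\le\PL(\hv)\le1$, the last expectation in \eqref{eq:grouped} is at most
\[
  \sigma+\E\big[\One{\ell\in S}\big(\rL-\lam\PL(\hv)\big)\big]
  =\sigma+\E\big[\varphi(\lam)(\rL-p)\big]
  \le\sigma+\frac{M}{\eta T}+\frac{2M^2\eta}{\sigma},
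\]
where the inequality is Lemma~\ref{lem:calibration}. Substituting $\sigma=M\sqrt\eta$ gives \eqref{eq:explicit}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:calibration}]
Let $\Phi(x)=\int_0^x\varphi(y)\,dy$, which takes values in $[0,M]$. Let $\Delta_t=\lam^{(t+1)}-\lam^{(t)}=\eta(\rL-p^{(t)})$. We claim that in every round
\begin{equation}\label{eq:telescope}
  \varphi\big(\lam^{(t)}\big)\Delta_t\le\Phi\big(\lam^{(t+1)}\big)-\Phi\big(\lam^{(t)}\big)+\frac{2M^2\eta^2}{\sigma}.
\end{equation}
If $\lam^{(t)}\le2M$, then $\rL$ and $p^{(t)}$ both lie in $[0,2M]$, so $|\Delta_t|\le2M\eta$. As $\varphi$ is $(1/\sigma)$-Lipschitz, the increment of $\Phi$ differs from $\varphi(\lam^{(t)})\Delta_t$ by at most $\Delta_t^2/(2\sigma)$, which gives \eqref{eq:telescope}. If $\lam^{(t)}>2M$, then $\lam^{(t+1)}>M$ by \eqref{eq:step}, so both $\varphi(\lam^{(t)})$ and the increment of $\Phi$ are zero. Summing \eqref{eq:telescope} over $t$ and dividing by $\eta$ proves the lemma.
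\end{proof}

\subsection{Arbitrary Value Distributions}

The example in \cite[Appendix E]{FST26a} shows that the $O(T^{2/3})$ rate can fail without the distributional assumption. The optimizer's gain is nevertheless always sublinear.

\begin{corollary}\label{cor:general}
Fix any distribution $\mathcal D$ with $\E[\vL]>0$. If $\eta\to0$ and $\eta T\to\infty$ as $T\to\infty$, then every optimizer strategy that respects her budget has $W\le\opt\cdot T+o(T)$.
\end{corollary}

\begin{proof}
Again we may assume that $\opt<\E[\vO]$. Fix any $\e>0$ and let $\beta(\e)=\PR[0<\vL<\e\vO]$. We used the assumption $\beta(\e)=0$ only in \eqref{eq:large}, and in general $\E[(\vO-\vL/\e)^+]\le U_0+\beta(\e)$. So Lemma~\ref{lem:static} holds with an extra $\beta(\e)$ on the right, and \eqref{eq:explicit} holds with an extra $\beta(\e)T$. Hence $\limsup_{T\to\infty}W/T\le\opt+\beta(\e)$, uniformly over strategies. Finally, $\beta(\e)\to0$ as $\e\to0$.
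\end{proof}

\end{document}
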